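# Rank bounds in Galois covers of curves by counting cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Ellenberg–Pacheco bound for the rank of an abelian variety in a geometrically Galois extension of function fields. The proof counts cocycles of a finite group and applies the count to twists of the abelian variety. It uses no Selmer groups, étale cohomology or Euler characteristic formula. Pacheco's printed statement needs two corrections, and we show by counterexamples that both are necessary.

## 1. The theorem

### Notation

Let $k$ be a field of characteristic $q\ge 0$, with algebraic closure $\bar k$, and put $G_k=\operatorname{Aut}(\bar k/k)$. Let $C'\to C$ be a finite étale morphism of smooth geometrically connected curves over $k$ that becomes Galois over $\bar k$. The curves need not be complete. Put
$$K=k(C),\quad K'=k(C'),\quad F=\bar k(C),\quad F'=\bar k(C'),\quad G=\operatorname{Gal}(F'/F).$$
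Let $X$ be the smooth completion of $C_{\bar k}$, let $g$ be its genus, and put
$$\kappa=2g-2+\#(X\setminus C_{\bar k}).$$
An extension of $F$ is *tame* if it is at most tamely ramified at every point of $X$.

The group $G_k$ acts on $F'=K'\otimes_k\bar k$ and normalizes $G$. Let $H$ be its image in $\operatorname{Aut}(G)$, let $o(G,H)$ be the number of $H$-orbits in $G$, and put $\Gamma=G\rtimes H$. Call a real combination of irreducible characters *non-negative* if its coefficients are non-negative. Ellenberg's constant is
$$\epsilon(G,H)=\max\ \langle\theta,\operatorname{Ind}_H^\Gamma 1\rangle ,$$
where $\theta$ runs over the non-negative combinations for $\Gamma$ such that $\operatorname{reg}_G-\theta|_G$ is non-negative.

For an abelian variety $Y/F$ and a point $v\in X$ with inertia group $I_v$, put $e_v(Y)=\operatorname{codim}V_\ell(Y)^{I_v}$. This is independent of the prime $\ell\ne q$: it is the toric rank plus twice the unipotent rank of the reduction [ST, §1].

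Let $A/K$ be an abelian variety of dimension $d$, and put $f=\sum_{v\in C(\bar k)}e_v(A)$. Define $\kappa'$ and $f'$ in the same way for $C'$, so that $f'=|G|f$. Let $(\tau,B)$ and $(\tau',B')$ be the $K/k$-trace and the $K'/k$-trace of $A$, of dimensions $d_0\le d_0'$. Finally put
$$\delta=\operatorname{rk}\, B'(K')/B'(k).$$

**Theorem.** *Assume $q=0$ or $q>2d+1$.*

*(a) If $F'/F$ is tame, then*
$$\operatorname{rk}\frac{A(K')}{\tau'B'(k)}\ \le\ \epsilon(G,H)\,\big((2d-2d_0)\kappa+f\big)+\delta .$$

*(b) If $G$ is abelian, then, whether or not $F'/F$ is tame,*
$$\operatorname{rk}\frac{A(K')}{\tau'B'(k)}\ \le\ \frac{o(G,H)}{|G|}\,\big((2d-2d_0)\kappa'+f'\big)+\delta .$$

We compute genus and conductor over $\bar k$. For imperfect $k$ this can only decrease them.

### Relation to the printed statement

These are the main results of Pacheco [Pa2, Theorems 3.8 and 3.10]. They are printed there without $\delta$, and (a) is printed without the tameness hypothesis. **In that literal form they are false**, as §5 shows. Both corrections are also required by Pacheco's own argument.

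* His descent map has coefficients in $A[p^\infty]/\tau'B'[p^\infty]$. It therefore kills all points of the trace, including the non-constant ones. The group it controls is $A(K')/\tau'B'(K')$, and our Theorem says exactly that his bounds hold for this group.
* His Lemma 3.9 applies the tame Euler characteristic formula to a module induced from the cover. This requires the cover to be tame.

We have $\delta=0$ whenever there is no non-constant map $C'\to B'$, for example when $B'=0$ or $C'$ has genus $0$. Tameness is automatic if $q=0$, if $q\nmid |G|$, or if $C$ is complete. The separate results of [Pa2, §§4–5] on infinite towers are not treated here.

### Previous proofs

For $G=1$ the bound is due to Ogg [Og] and Shafarevich [Sh]. Baril Boudreau, Gillibert and Levin [BGL] refine that case by an $\ell$-descent in étale cohomology. Assuming Tate's conjecture, Silverman [Si] proved (b) for elliptic curves and everywhere unramified covers over number fields. Pacheco [Pa1] extended this conditional method to abelian varieties.

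Ellenberg [El, Theorem 2.8] proved (a) unconditionally for elliptic curves, and [Pa2] adapts his proof to all dimensions. That proof realizes a $p^\infty$-Selmer group as an étale cohomology group and determines its rational $G$-module structure. It uses Grothendieck's results on Swan conductors, local cohomology computations, finiteness of an étale $H^2$, Shapiro's lemma and an equivariant Euler characteristic formula.

Pál [Pál] obtains a sharper bound for elliptic curves in characteristic $0$, under a further ramification hypothesis. He uses Hodge theory and applies the Grothendieck–Ogg–Shafarevich formula one character at a time.

### What is new

The proof below needs none of these tools.

1. Part (a) reduces to the case $G=1$, applied to twists by integral representations of $G$. These suffice because the Mordell–Weil representation is defined over $\mathbb Q$.
2. The case $G=1$ is proved here rather than quoted. Only an inequality is needed, so a descent modulo one large prime reduces it to linear algebra for a finite group.
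3. Part (b) follows from the case $G=1$ by averaging traces. This also covers wild extensions, which the deduction from (a) in [Pa2] does not reach.

Several ingredients are borrowed. The cocycle count is the classical one for parabolic cohomology (see Weil [We]), and its use is in the spirit of [Og, Sh]. The last step of (a) is Ellenberg's. The subgroups $J_h$ and the use of Burnside's lemma in (b) occur in Silverman's point-counting argument.

## 2. Standard facts used

Besides textbook material (Poincaré reducibility, the Weil pairing, Galois descent, Riemann–Hurwitz and Dirichlet's theorem), we use three facts. The earlier proof rests on them as well.

**(F1) Traces** [Co, §§6–7]. The trace map $\tau$ has finite kernel, and formation of the trace commutes with extension of the constant field. The group $A(F)/\tau B(\bar k)$ is finitely generated (Lang–Néron).

**(F2) Néron models** [BLR, §1.3 and §7.3, Lemma 2]. An abelian variety $Y$ over the completion $F_v$ has a smooth group model $\mathcal Y$ of finite type over the valuation ring $\mathcal O_v$, with $\mathcal Y(\mathcal O_v)=Y(F_v)$. Multiplication by a prime $\ell\neq q$ is étale on $\mathcal Y$. If $Y$ has good reduction, the special fibre is connected and $Y[\ell]$ is unramified.

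**(F3) Generators of tame Galois groups** [SGA1, XIII, Corollaire 2.12]. Let $L/F$ be finite, Galois, tame, and unramified outside $v_1,\dots,v_m$. Then $\operatorname{Gal}(L/F)$ has generators $a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_m$ such that $c_j$ generates an inertia group above $v_j$ and
$$[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_m=1,\qquad\text{where } [a,b]=aba^{-1}b^{-1}.\tag{1}$$

## 3. Counting cocycles

Let a group $\pi$ act on a vector space $W$. A *cocycle* is a map $z:\pi\to W$ with $z(\sigma\sigma')=z(\sigma)+\sigma z(\sigma')$. The *coboundaries* are the cocycles $\sigma\mapsto(\sigma-1)w$.

**Lemma 1.** *Let $\pi$ be generated by elements $a_i,b_i,c_j$ satisfying (1). Let $W$ be a finite-dimensional representation of $\pi$ with $W^\pi=0$ and $(W^*)^\pi=0$. Let $Z$ be the space of cocycles with $z(c_j)\in(c_j-1)W$ for all $j$. Then*
$$\dim (Z/\text{coboundaries})\le(2g-2)\dim W+\sum_j\dim\,(c_j-1)W.$$

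*Proof.* A cocycle is determined by its values $x_i=z(a_i)$, $y_i=z(b_i)$ and $w_j=z(c_j)$. So $Z$ embeds in
$$D=W^{2g}\oplus\bigoplus_j(c_j-1)W.$$
Applying $z$ to (1) shows that $Z$ lies in the kernel of the linear map $R:D\to W$ given by
$$R(x,y,w)=\sum_i u_i\Big((1-a_ib_ia_i^{-1})x_i+(a_i-[a_i,b_i])y_i\Big)+\sum_j t_jw_j .$$
Here $u_i$ and $t_j$ are the products of the factors of (1) preceding $[a_i,b_i]$ and $c_j$ respectively.

We claim that $R$ is onto. Let $\lambda\in W^*$ vanish on its image. We show that $\lambda$ is fixed by every generator, reading (1) from left to right.

Suppose $\lambda$ is fixed by the generators preceding $a=a_i$ and $b=b_i$. Then $\lambda u_i=\lambda$, so
$$\lambda=\lambda aba^{-1},\qquad \lambda a=\lambda aba^{-1}b^{-1}=\lambda b^{-1}.$$
The first equation gives $\lambda ab=\lambda a$ and the second gives $\lambda ab=\lambda$. Hence $\lambda a=\lambda$ and $\lambda b=\lambda$. Similarly, if $\lambda$ is fixed by the generators preceding $c_j$, then $\lambda t_j=\lambda$, and so $\lambda(c_j-1)=0$. Thus $\lambda\in(W^*)^\pi=0$, which proves the claim.

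It follows that $\dim Z\le\dim D-\dim W$. The coboundaries lie in $Z$, and they form a space of dimension $\dim W$ because $W^\pi=0$. ∎

We deduce the Ogg–Shafarevich inequality in the form we need. Here $C_{\bar k}$ may be any smooth connected curve over $\bar k$.

**Proposition 2.** *Let $Y/F$ be an abelian variety such that $Y(F)$ is finitely generated and $F(Y[\ell])/F$ is tame for infinitely many primes $\ell$. Then*
$$\operatorname{rk}Y(F)\le 2\kappa\dim Y+\sum_{v\in C(\bar k)}e_v(Y).$$

*Proof.* Let $v_1,\dots,v_m\in X$ be the points of bad reduction. Choose $\ell\ne q$ such that $F(Y[\ell])/F$ is tame and $\ell$ divides none of the following:

* the order of the torsion subgroup of $Y(F)$;
* the degree of a fixed polarization of $Y$ over $F$;
* the number of components of the special fibre of the Néron model at any $v_j$.

Put $W=Y[\ell]$. Let $L$ be generated over $F$ by all points $Q$ with $\ell Q\in Y(F)$. This is a finite Galois extension, since $Y(F)/\ell Y(F)$ is finite. Let $\pi$ be its group. The first condition gives $W^\pi=0$. Since $\mu_\ell\subset F$, the second condition and the Weil pairing give $W^*\cong W$ as $\pi$-modules.

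For every $v\in X$, the group $Y(F_v)$ is $\ell$-divisible. Indeed, multiplication by $\ell$ is étale on the Néron model. It is therefore onto on the identity component of the special fibre, and hence on the whole special fibre by the third condition. Hensel's lemma lifts the solutions to $\mathcal O_v$.

So, at any place of $L$ above $v$, each point $Q$ as above can be written
$$Q=Q_v+w,\qquad Q_v\in Y(F_v),\quad w\in W.\tag{2}$$
Hence $LF_v=F_v(W)$. Thus $L/F$ is tame and unramified outside the $v_j$, and (F3) provides generators of $\pi$.

Given $P\in Y(F)$, choose $Q$ with $\ell Q=P$ and put $z_P(\sigma)=\sigma Q-Q$. By (2) at $v_j$, we have $z_P(c_j)\in(c_j-1)W$. The class of $z_P$ modulo coboundaries is independent of $Q$ and additive in $P$. It vanishes exactly when $P\in\ell Y(F)$. Lemma 1 therefore gives
$$\operatorname{rk}Y(F)\le\dim_{\mathbb F_\ell} Y(F)/\ell Y(F)\le 2(2g-2)\dim Y+\sum_j\dim\,(c_j-1)W.$$

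Lift $c_j$ to an element $\tilde c_j$ of the absolute inertia group. Then $\tilde c_j-1$ has rank at most $e_{v_j}(Y)$ on the Tate module, and hence also on its reduction $W$. This bounds the terms with $v_j\in C(\bar k)$. Each remaining term is at most $2\dim Y$, and there are at most $\#(X\setminus C_{\bar k})$ of them. ∎

## 4. Proof of the Theorem

### Preliminaries

Call a prime $\ell$ *admissible* if $q=0$ or $\ell$ is a primitive root modulo $q$. By Dirichlet's theorem there are infinitely many. If $q>2d+1$ and $\ell$ is admissible, then $q\nmid\ell^i-1$ for $1\le i\le 2d$, so $q\nmid|\mathrm{GL}_{2d}(\mathbb F_\ell)|$. Hence, for admissible $\ell$, the $\ell$-torsion of any abelian variety of dimension at most $d$ generates a tame extension (compare [Og, p. 211]).

Next we remove the trace. Let $A_0\subset A_{K'}$ be the image of $\tau'$. Over the Galois extension $k^{\rm sep}K'$ of $K$, it is the sum of the images of all homomorphisms from constant abelian varieties to $A$. This description is Galois invariant, so $A_0$ is defined over $K$. Put
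$$A_1=A/A_0,\qquad d_1=\dim A_1=d-d_0'.$$

By Poincaré reducibility, $A_1$ is isogenous to an abelian subvariety of $A$ meeting $A_0$ in a finite group. So its $F'/\bar k$-trace is zero, and $A_1(F')$ is finitely generated by (F1). Also $e_v(A_1)\le e_v(A)$, because $V_\ell(A_1)$ is a quotient of $V_\ell(A)$.

Let $M=A_1(F')\otimes\mathbb Q$, and let $M_0$ be the subspace fixed by $\ker(G_k\to H)$. This kernel commutes with $G$, so $M_0$ is a representation of $\Gamma$. Let $\theta$ be its character. Since $B'_{K'}\to A_0$ is an isogeny, $A_0(K')/\tau'B'(K')$ is torsion. Therefore
$$\operatorname{rk}\frac{A(K')}{\tau'B'(k)}-\delta=\operatorname{rk}\frac{A(K')}{\tau'B'(K')}\le\operatorname{rk}A_1(K')\le\dim M_0^H.\tag{3}$$
It remains to bound $\dim M_0^H$.

### Proof of (a)

Put $N=2d_1\kappa+f$. Let $\rho$ be an irreducible $\mathbb Q[G]$-module of dimension $n$, and let $\Lambda\subset\rho$ be a $G$-stable lattice. Twisting $A_1^n$ by the action of $G$ on $\Lambda$ gives an abelian variety $Y/F$ of dimension $nd_1$ with
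$$Y(F^{\rm sep})=\operatorname{Hom}(\Lambda,A_1(F^{\rm sep}))$$
as Galois modules. This is Galois descent along $F'/F$; see [MRS]. The formula shows the following.

* $Y(F)=\operatorname{Hom}_G(\Lambda,A_1(F'))$, which is finitely generated.
* $F(Y[\ell])\subset F'\cdot F(A_1[\ell])$, which is tame for admissible $\ell$.
* $e_v(Y)=n\,e_v(A_1)\le n\,e_v(A)$ for $v\in C(\bar k)$, since $I_v$ then acts trivially on $\Lambda$.

Proposition 2 now gives
$$\dim\operatorname{Hom}_G(\rho,M)=\operatorname{rk}Y(F)\le nN=N\dim\operatorname{Hom}_G(\rho,\mathbb Q[G]).$$
This holds for every $\rho$. Hence $N\ge0$, and $M$ embeds in $\mathbb Q[G]^N$ as a $G$-module.

If $N=0$, then $M_0=0$. If $N>0$, then $\theta/N$ satisfies the constraints in the definition of $\epsilon(G,H)$. In both cases
$$\dim M_0^H=\langle\theta,\operatorname{Ind}_H^\Gamma1\rangle\le\epsilon(G,H)\,(2d_1\kappa+f).$$

If $\kappa\ge0$, we may replace $d_1$ by $d-d_0\ge d_1$. If $\kappa<0$, then $C_{\bar k}$ is $\mathbb P^1$ or $\mathbb A^1$. In that case (F3) gives $G=1$, so $K'=K$ and $d_1=d-d_0$. With (3), this proves (a). ∎

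### Proof of (b)

Let $J$ be a subgroup of $G$, and let $\kappa_J$ be the invariant $\kappa$ of the curve $C'_{\bar k}/J$. The different exponent at a point is at least the ramification index minus one. So Riemann–Hurwitz gives $|J|\kappa_J\le\kappa'$, even for wild covers. Proposition 2, applied to $A_1$ over this curve, yields
$$\dim M^J\le 2d_1\kappa_J+\frac{f'}{|J|}\le\frac{N'}{|J|},\qquad\text{where } N'=2d_1\kappa'+f'.\tag{4}$$

For $h\in H$, let $J_h$ be the image of the endomorphism $x\mapsto h(x)x^{-1}$ of $G$. Its kernel is $G^h$, so $|J_h|=|G|/|G^h|$.

The element $h$ permutes the eigenspaces of $G$ in $M_0\otimes\mathbb C$. It fixes a character of $G$ exactly when that character is trivial on $J_h$. Only the eigenspaces of those characters contribute to its trace. As $h$ has finite order, we get $|\theta(h)|\le\dim M_0^{J_h}$. By (4) and Burnside's lemma,
$$\dim M_0^H=\frac1{|H|}\sum_{h\in H}\theta(h)\le\frac{N'}{|G|}\cdot\frac1{|H|}\sum_{h\in H}|G^h|=\frac{o(G,H)}{|G|}\,(2d_1\kappa'+f').$$

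If $\kappa\ge0$, then $\kappa'\ge|G|\kappa\ge0$, and we may replace $d_1$ by $d-d_0$.

If $\kappa<0$, we show that $d_0'=d_0$. For admissible $\ell$, the field $F'\cap F(A[\ell])$ is tame and Galois over $F$. It is unramified over $C_{\bar k}$, which is $\mathbb P^1$ or $\mathbb A^1$, so it equals $F$ by (F3). Hence $A(F')[\ell]=A(F)[\ell]$. For large $\ell$, (F1) shows that these spaces have dimensions $2d_0'$ and $2d_0$. So $d_1=d-d_0$. With (3), this proves (b). ∎

## 5. Both corrections are necessary

This section is not used in the proof.

**The term $\delta$ cannot be dropped.** Let $k=\mathbb Q$, and let $C'=C$ be an elliptic curve. Let $E/K$ be an elliptic curve with non-constant $j$-invariant, and take the non-constant abelian variety
$$A=E\times(C^m)_K.$$
Then $G=1$, $\kappa=0$ and $B=B'=C^m$. Both printed bounds equal the degree $f$ of the conductor of $E$, which does not depend on $m$. But $A(K)/\tau B(k)$ contains $(C(K)/C(k))^m\cong\operatorname{End}_k(C)^m$, which has rank at least $m$. Both printed bounds fail when $m>f$.

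**Tameness cannot be dropped from (a).** Let $k$ be uncountable and algebraically closed, of characteristic $q\ge5$. Let $C=\mathbb A^1$ with coordinate $t$, and let $A$ be the elliptic curve
$$y^2=x^3+x+t.$$
Its $j$-invariant is not constant, so $d_0=\delta=0$ for every cover. Its bad fibres over $C$ are the two nodal fibres at $27t^2+4=0$. Thus $f=2$ and $\kappa=-1$, and the right side of (a) is $0$ for every cover.

For $\lambda\in k^\times$, consider $\mathbb G_m$ with coordinate $y$, and set
$$x=\lambda y^{-q},\qquad t=y^2-x^3-x.$$
The function $t$ has poles at both $0$ and $\infty$, and $dt=2y\,dy$. So $t:\mathbb G_m\to\mathbb A^1$ is finite étale. After embedding the function field of this cover in $K^{\rm sep}$, we obtain a point $P_\lambda=(x,y)\in A(K^{\rm sep})$.

The points $P_\lambda$ are pairwise distinct, because $xy^q=\lambda$. The curve $A$ has only countably many torsion points, so some $P_\lambda$ has infinite order. Let $C'\to C$ be the Galois closure of the corresponding cover. It is finite, étale and Galois, and $\operatorname{rk}A(K')\ge1>0$.
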